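\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\newcommand\cC{{\mathcal C}}
\newcommand\cM{{\mathcal M}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cR{{\mathcal R}}
\newcommand\cT{{\mathcal T}}
\newcommand\cY{{\mathcal Y}}
\newcommand\RR{{\mathbb R}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}

\title{The double circuit property implies the $k$-fold circuit property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

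\begin{abstract}
Jackson, Nixon and Smith introduced the $k$-fold circuit property, proved it for pseudomodular matroids and for some count matroids, and asked whether it follows from the double circuit property of Dress and Lov\'asz. We show that it does. More generally, for each $k\geq 2$, the $k$-fold circuit property implies the $(k+1)$-fold circuit property, and the converse is false. We deduce that, for each $k\geq2$, the full count matroid $\cM(a,b)$ has the $k$-fold circuit property exactly when $2b\leq 3a$. We also prove that the generic $C_2^1$-cofactor matroid is pseudomodular. Together with the recent proof of Graver's maximality conjecture, this settles the last open dimension for generic rigidity matroids: they have the $k$-fold circuit property exactly in dimensions at most three.
\end{abstract}

\paragraph{MSC classes:} 05B35, 06C10, 52C25

\section{Introduction}

Let $\cM=(E,r)$ be a finite matroid. A subset of $E$ is \emph{cyclic} if it is a union of circuits, and a cyclic set $D$ of nullity $|D|-r(D)=k$ is a \emph{$k$-fold circuit}. When $k\geq 1$, the complements in $D$ of the $(k-1)$-fold circuits inside $D$ form a partition $\{A_1,\dots,A_\ell\}$ of $D$, its \emph{principal partition}. We will call the flat
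\[
Z(D)=Z_\cM(D)=\bigcap_{i=1}^\ell \cl(D\setminus A_i)
\]
the \emph{centre} of $D$. Jackson, Nixon and Smith \cite[Theorem 4.1]{JNS} proved that
\begin{equation}\label{eq:upper}
r(Z(D))\leq \ell-k .
\end{equation}
They call $D$ \emph{balanced} when equality holds, and say that $\cM$ has the \emph{$k$-fold circuit property} when it has no unbalanced $k$-fold circuit. For example, $k+1\geq 3$ internally disjoint paths between two vertices $u,v$ form a $k$-fold circuit in the cycle matroid of a complete graph. Its parts are the paths and its centre is $\{uv\}$, so it is balanced.

The case $k=2$ goes back to the work of Lov\'asz \cite{Lov} on matroid matching. It is the \emph{double circuit property} of Dress and Lov\'asz \cite{DL}, who showed that it yields a min-max formula for the size of a largest matching, and verified it for full linear, algebraic, cycle and transversal matroids. Hochst\"attler and Kern \cite{HK} verified it for all matroids which are pseudomodular in the sense of Bj\"orner and Lov\'asz \cite{BL}, and Makai \cite{Mak} for the count matroids of sufficiently dense hypergraphs.

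The main theorems of \cite{JNS} establish the $k$-fold circuit property, for every $k$, in pseudomodular matroids and in the full count matroids $\cM(a,b)$ with $0\leq b\leq a$. The principal tool is a construction of modular sublattices adapted from Dress, Hochst\"attler and Kern \cite{DHK}. The range $b>a$, which contains the $2$-dimensional rigidity matroid $\cR_2=\cM(2,3)$, was left open, and \cite[Question 7.1]{JNS} asks whether the double circuit property alone is enough. Hewetson, Jackson, Nixon and Smith \cite{HJNS} later showed that the generic rigidity matroid $\cR_d$ fails the $k$-fold circuit property whenever $d\geq 4$ and $k\geq 2$. They left the case $d=3$ open for every $k\geq 2$.

\subsection{Main results}

Our main theorem determines all the implications between the $k$-fold circuit properties.

\begin{theorem}\label{thm:main}
Let $k\geq 2$. If a matroid has the $k$-fold circuit property, then it has the $m$-fold circuit property for all $m\geq k$.
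\end{theorem}

None of these implications can be reversed (Proposition \ref{prop:strict}). Taking $k=2$ answers \cite[Question 7.1]{JNS}. It also replaces the hypothesis of pseudomodularity in \cite[Theorem 5.4]{JNS} by one which is both necessary and sufficient. The proof contracts the elements of the centre one at a time. This may increase the nullity of a cyclic set, but it does not change the slack in \eqref{eq:upper}.

We next settle the whole range of count matroids. A statement that $\cM(a,b)$ or $\cR_d$ has a property means that it does so on every number of vertices.

\begin{theorem}\label{thm:count}
Let $0\leq b<2a$ and $k\geq 2$. Then $\cM(a,b)$ has the $k$-fold circuit property if and only if $2b\leq 3a$.
\end{theorem}

The `only if' part corrects a statement in \cite{JNS}; see Remark \ref{rem:correction}.

Theorem \ref{thm:main} reduces the problem for $\cR_3$ to the double circuit property. We prove a stronger property, working with the generic cofactor matroid $\cC_2^1$.

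\begin{theorem}\label{thm:cofactor}
Let $A,B,C$ be flats of $\cC_2^1(K_n)$. If $(A,C)$ and $(B,C)$ are modular pairs, then so is $(A\cap B,C)$. Consequently $\cC_2^1(K_n)$ is pseudomodular, and it has the $k$-fold circuit property for all $k\geq 2$.
\end{theorem}

Clinch, Jackson and Tanigawa \cite{CJT1} showed that $\cC_2^1(K_n)$ is the unique maximal abstract $3$-rigidity matroid. The recent preprint \cite{Graver} proves the same for $\cR_3(K_n)$, so the two matroids are equal. The following corollary is the only one of our results which depends on that preprint.

\begin{corollary}\label{cor:rigidity}
For $d\geq 1$ and $k\geq 2$, the following are equivalent: $\cR_d$ is pseudomodular; $\cR_d$ has the $k$-fold circuit property; $d\leq 3$.
\end{corollary}

Section \ref{sec:prelim} collects the known results that we use. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, Theorem \ref{thm:count} in Section \ref{sec:count}, and Theorem \ref{thm:cofactor} and its corollary in Section \ref{sec:cofactor}. Section \ref{sec:conclusion} contains some closing remarks.

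\section{Preliminaries}\label{sec:prelim}

Our matroid terminology follows \cite{Oxl}. We write $t_+=\max\{t,0\}$.

\subsection{Matroids and $k$-fold circuits}

A pair of flats $(A,B)$ is \emph{modular} if $r(A)+r(B)=r(A\cup B)+r(A\cap B)$. We write $A\vee B=\cl(A\cup B)$. A matroid is \emph{pseudomodular} if, for all flats $X,Y,Z$,
\begin{equation}\label{eq:pseudo}
r(X\vee Z)-r(X)=r(Y\vee Z)-r(Y)=r(X\vee Y\vee Z)-r(X\vee Y)=t
\end{equation}
implies that $r((X\vee Z)\cap(Y\vee Z))-r(X\cap Y)=t$.

A $k$-fold circuit is \emph{trivial} if its principal partition has exactly $k$ parts. The next lemma summarises what we need from \cite[Section 3]{JNS}.

\begin{lemma}\label{lem:basic}
Let $D$ be a $k$-fold circuit of $\cM$ with $k\geq1$.
\begin{enumerate}
\item[(a)] The parts of $D$ are the parallel classes of $(\cM|_D)^*$. Thus distinct $e,f\in D$ lie in the same part if and only if $r(D-e-f)=r(D)-1$, and if and only if every circuit in $D$ contains both or neither of them.
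\item[(b)] $D$ has at least $k$ parts, and is trivial if and only if its circuits are pairwise disjoint.
\item[(c)] If $D$ is non-trivial, then it contains a non-trivial $j$-fold circuit for each $2\leq j\leq k$.
\end{enumerate}
\end{lemma}

To obtain (c), take a component of $\cM|_D$ which is not a circuit. The first two circuits in an ear decomposition of it intersect, and their union is a double circuit \cite[Proposition 3.12]{JNS}. The lattice of cyclic sets is graded by nullity \cite[Lemma 3.4]{JNS}, so this double circuit extends to a $j$-fold circuit in $D$, which is non-trivial by (b).

\subsection{Count matroids}

Let $0\leq b<2a$ be integers. The \emph{$(a,b)$-clique} $K^{a,b}(X)$ on a vertex set $X$ has $(a-b)_+$ loops at each vertex and $2a-b$ edges between any two vertices. The \emph{full count matroid} $\cM(a,b)$ is defined on the edges of an $(a,b)$-clique. Its independent sets are the sets $F$ such that $|F'|\leq a|V(F')|-b$ for every non-empty $F'\subseteq F$. The following facts are standard; see \cite[Lemma 2.4]{JNS}.

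\begin{lemma}\label{lem:countbasic}
In $\cM(a,b)$, joining a new vertex to an independent graph by at most $a$ edges preserves independence. Every circuit $C$ has $a|V(C)|-b+1$ edges, has minimum degree at least $a+1$, and has closure $K^{a,b}(V(C))$.
\end{lemma}

\subsection{The cofactor matroid}\label{subsec:cofactor}

Fix a finite ordered set $V$ and generic points $(x_v,y_v)\in\RR^2$ for $v\in V$. We identify a graph with its edge set. We write $K(W)$ for the complete graph on $W\subseteq V$, and $G[W]=G\cap K(W)$ for the induced subgraph with vertex set $W$. A \emph{$j$-clique} is a set of $j$ pairwise adjacent vertices. The open and closed neighbourhoods of $v$ are $N(v)$ and $N[v]$.

The \emph{cofactor matrix} has three columns for each vertex and a row for each edge $uv\in K(V)$ with $u<v$. This row has the entries
\[
\big((x_u-x_v)^2,\ (x_u-x_v)(y_u-y_v),\ (y_u-y_v)^2\big)
\]
in the columns of $u$, their negatives in the columns of $v$, and zeros elsewhere. The row matroid of this matrix is $\cC_2^1(K_n)$, where $n=|V|$. A graph $G$ is \emph{rigid} if $\cl(G)=K(V(G))$. Whiteley \cite{Whi} showed that $\cC_2^1(K_n)$ is an abstract $3$-rigidity matroid, so it has the following properties.
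\begin{enumerate}
\item[(C1)] $r(K(W))=3|W|-6$ when $|W|\geq 3$, each copy of $K_5$ is a circuit, and each circuit has minimum degree at least four. In particular, $K(W)$ is a flat.
\item[(C2)] The union of two rigid graphs with at least three common vertices is rigid. In particular, if two cliques of a flat share three vertices, then their union is a clique of that flat.
\item[(C3)] If $|W_1\cap W_2|\leq 2$, then $K(W_1)\cup K(W_2)$ is a flat.
\end{enumerate}
We also need the main theorem of \cite{CJT2}.

\begin{theorem}[\cite{CJT2}]\label{thm:CJT}
The rank of $G\subseteq K(V)$ in $\cC_2^1(K_n)$ is the minimum of $|G\cup C_1\cup\dots\cup C_t|-t$ over all sequences $C_1,\dots,C_t$ ($t\geq 0$) of copies of $K_5$ in $K(V)$ such that $C_i\not\subseteq C_1\cup\dots\cup C_{i-1}$ for all $i$.
\end{theorem}

\subsection{Chordal graphs}\label{subsec:chordal}

A \emph{hole} is an induced cycle of length at least four, and a graph without holes is \emph{chordal}. We will use the following standard facts freely; see \cite{BP,Gol}. A chordal graph has a \emph{simplicial} vertex, that is, one whose neighbourhood is a clique. Each minimal separator $R$ of two vertices is a clique, and there are two non-adjacent vertices which are both adjacent to all of $R$. If a chordal graph is not complete, then some edge can be added so that it remains chordal.

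The maximal cliques of a connected chordal graph are the nodes of a \emph{clique tree}, in which the cliques containing any given vertex form a subtree. If the graph is $j$-connected, then adjacent cliques of the tree share at least $j$ vertices, and every maximal clique has at least $j+1$ vertices.

Applying (C2) along a clique tree gives two further facts. First, a $3$-connected chordal graph is rigid, and so is the subgraph induced by the closed neighbourhood of any of its vertices. Second, if $x$ and $y$ are joined by three internally disjoint paths in a chordal graph $G$, then $xy\in\cl(G)$. Indeed, when $x,y$ are non-adjacent, consider the path in the tree from the subtree of $x$ to the subtree of $y$. Consecutive cliques on this path meet in an $x$--$y$ separator, and hence in at least three vertices.

\section{\boldmath The $k$-fold circuit property}\label{sec:main}

We begin by showing that centres increase with the cyclic set.

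\begin{lemma}\label{lem:monotone}
If $D'\subseteq D$ are non-empty cyclic sets, then $Z(D')\subseteq Z(D)$.
\end{lemma}

\begin{proof}
Let $A$ be a part of $D$. By Lemma \ref{lem:basic}(a), each circuit in $D'$ contains $A$ or avoids it. Hence $A$ is either disjoint from $D'$ or contained in a part $A'$ of $D'$. In the first case $Z(D')\subseteq\cl(D')\subseteq\cl(D\setminus A)$. In the second, $Z(D')\subseteq \cl(D'\setminus A')\subseteq \cl(D\setminus A)$.
\end{proof}

The next two lemmas concern the contraction of a non-loop $e$. Recall that $\cl_{\cM/e}(X)=\cl(X+e)-e$. If $F$ is a flat of $\cM$, then the rank of $F-e$ in $\cM/e$ is $r(F)-1$ when $e\in F$, and $r(F)$ otherwise.

\begin{lemma}\label{lem:contract}
Let $k\geq 2$ and let $e$ be a non-loop of $\cM$. If $\cM$ has the $k$-fold circuit property, then so does $\cM/e$.
\end{lemma}

\begin{proof}
Let $D$ be a $k$-fold circuit of $\cM/e$ with $\ell$ parts. By \eqref{eq:upper}, it is enough to show that $Z_{\cM/e}(D)$ has rank at least $\ell-k$ in $\cM/e$.

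Suppose that $e\notin\cl(D)$. Then $(\cM/e)|_D=\cM|_D$, so $D$ is a $k$-fold circuit of $\cM$ with the same parts. The flat $Z_\cM(D)$ has rank $\ell-k$, avoids $e$, and is contained in $Z_{\cM/e}(D)$, as required.

Now suppose that $e\in\cl(D)$. Then $D+e$ is a $k$-fold circuit of $\cM$. Since $((\cM/e)|_D)^*=(\cM|_{D+e})^*\setminus e$, the parts of $D$ in $\cM/e$ are the non-empty sets $A-e$, where $A$ is a part of $D+e$ in $\cM$. Hence $F=Z_\cM(D+e)$ satisfies $F-e\subseteq Z_{\cM/e}(D)$. Let $A$ be the part containing $e$. If $A=\{e\}$, then $D+e$ has $\ell+1$ parts, so $r(F)=\ell+1-k$ and $r_{\cM/e}(F-e)\geq\ell-k$. If $|A|\geq 2$, then $D+e$ has $\ell$ parts and $r(F)=\ell-k$. In this case $e\notin\cl((D+e)\setminus A)$, because every circuit through $e$ in $D+e$ contains $A$. Thus $e\notin F$ and $r_{\cM/e}(F-e)=\ell-k$.
\end{proof}

\begin{lemma}\label{lem:centre}
Let $D$ be an $m$-fold circuit of $\cM$ with $m\geq 2$, and let $e\in Z(D)$ be a non-loop. Then $D-e$ is an $m$-fold or $(m+1)$-fold circuit of $\cM/e$. It is balanced in $\cM/e$ if and only if $D$ is balanced in $\cM$.
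\end{lemma}

\begin{proof}
Contraction creates no coloops, so $D-e$ is cyclic in $\cM/e$. Let $A_1,\dots,A_\ell$ be the parts of $D$.

Suppose that $e\in D$, say $e\in A_1$. Since $e\in\cl(D\setminus A_1)$, Lemma \ref{lem:basic}(a) gives $A_1=\{e\}$. Hence $D-e$ is an $m$-fold circuit of $\cM/e$ with the $\ell-1$ parts $A_2,\dots,A_\ell$. Note that the term $\cl(D\setminus A_1)=\cl(D)$ can be omitted from the intersection defining $Z(D)$.

Suppose instead that $e\notin D$. As $e\in\cl(D)$, the nullity of $D$ in $\cM/e$ is $m+1$. Let $f,g\in D$ be distinct. If they lie in different parts, then $D-f-g$ spans $D$ in $\cM$, and hence in $\cM/e$. If both lie in $A_i$, then $e\in\cl(D\setminus A_i)\subseteq\cl(D-f-g)$, so contracting $e$ lowers the ranks of both $D$ and $D-f-g$ by one. By Lemma \ref{lem:basic}(a), the parts of $D$ in $\cM/e$ are still $A_1,\dots,A_\ell$.

In both cases the right hand side of \eqref{eq:upper} falls by one. Moreover $\cl_{\cM/e}((D-e)\setminus A_i)=\cl(D\setminus A_i)-e$ for each remaining part $A_i$. Hence $Z_{\cM/e}(D-e)=Z(D)-e$, and the left hand side also falls by one.
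\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We fix $k$ and prove the statement for all $m\geq k$ simultaneously, by induction on the rank of the matroid. Let $\cM$ have the $k$-fold circuit property and let $D$ be an $m$-fold circuit of $\cM$ with $m\geq k$.

Suppose that $Z(D)$ contains a non-loop $e$. By Lemma \ref{lem:contract} and induction, every cyclic set of $\cM/e$ with nullity at least $k$ is balanced. Lemma \ref{lem:centre} now shows that $D$ is balanced.

We may therefore assume that $r(Z(D))=0$; this case includes the base of the induction. By Lemma \ref{lem:monotone}, each $k$-fold circuit $D'\subseteq D$ has $r(Z(D'))=0$. Since $D'$ is balanced, it is trivial. By Lemma \ref{lem:basic}(c), $D$ is trivial. Both sides of \eqref{eq:upper} are then zero, so $D$ is balanced.
\end{proof}

A finite matroid has the $k$-fold circuit property vacuously when $k$ is large. Theorem \ref{thm:main} thus shows that the values $k\geq 2$ for which it has the property form a set $\{m,m+1,\dots\}$. By modifying the example in \cite[Proposition 4.10]{JNS}, we see that every threshold $m$ occurs, and not only for vacuous reasons.

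\begin{proposition}\label{prop:strict}
For each $m\geq 2$ there are matroids of arbitrarily large nullity which, for $k\geq 2$, have the $k$-fold circuit property if and only if $k\geq m$.
\end{proposition}

\begin{proof}
Obtain $\cM$ from the cycle matroid of $K_{2,m}$ by any number of free extensions. The new elements are coloops in any non-spanning set which contains them, so every non-spanning set has nullity at most $m-2$.

Let $D$ be a $k$-fold circuit with $k\geq m$. If distinct elements $e,f$ lay in the same part, then $D-e-f$ would be a non-spanning set of nullity $k-1\geq m-1$. So all parts are singletons, $Z(D)=\cl(D)$ has rank $|D|-k$, and $D$ is balanced.

When $m\geq 3$, the edge set of $K_{2,m}$ is an $(m-1)$-fold circuit whose parts are the $m$ paths of length two between the two vertices of degree $m$. Deleting a part leaves a flat of $\cM$, so the centre is empty and this $(m-1)$-fold circuit is unbalanced. By Theorem \ref{thm:main}, the $k$-fold circuit property fails for all $2\leq k<m$.
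\end{proof}

\section{\boldmath The $k$-fold circuit property in count matroids}\label{sec:count}

We prove the two directions of Theorem \ref{thm:count} separately. The double circuit property in the next proposition is due to Makai \cite{Mak}. We repeat the count from \cite[Proposition 6.3]{JNS} to show where the inequality $2b\leq 3a$ is needed.

\begin{proposition}\label{prop:countyes}
If $0\leq 2b\leq 3a$, then $\cM(a,b)$ has the $k$-fold circuit property for all $k\geq 2$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main} and \eqref{eq:upper}, we need only consider a double circuit $D$ with $\ell\geq 3$ parts. Put $C_i=D\setminus A_i$, $V_i=V(C_i)$, $W=V(D)$ and $X=\bigcap_i V_i$. Lemma \ref{lem:countbasic} gives $Z(D)=K^{a,b}(X)$. Since $C_1\cap C_2$ is non-empty and independent,
\[
|D|=|C_1|+|C_2|-|C_1\cap C_2|\geq a|W|-b+2,
\]
and equality holds because $r(D)\leq a|W|-b$. Each vertex of $W\setminus X$ is missing from exactly one $V_i$. So the identity $\sum_i|C_i|=(\ell-1)|D|$ reads
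\[
a\big((\ell-1)|W|+|X|\big)-\ell(b-1)=(\ell-1)(a|W|-b+2),
\]
that is, $a|X|-b=\ell-2>0$.

It remains to find $a|X|-b$ independent edges in $K^{a,b}(X)$. If $b\leq a$, start with one vertex and its $a-b$ loops. Each further vertex has at least $2a-b\geq a$ edges to the earlier ones. If $b>a$, then $|X|\geq 2$ and we start with two vertices and the $2a-b$ edges between them. Each further vertex has at least $2(2a-b)\geq a$ edges to the earlier ones. In both cases Lemma \ref{lem:countbasic} lets us add the remaining vertices with $a$ edges each.
\end{proof}

\begin{proposition}\label{prop:countno}
If $3a<2b<4a$ and $k\geq 2$, then $\cM(a,b)$, on sufficiently many vertices, has an unbalanced $k$-fold circuit.
\end{proposition}

\begin{proof}
Put $s=3a-b$. As $b>a$, there are no loops. A large $(a,b)$-clique contains a circuit $C$, and $C$ has at least three vertices. Let $X$ consist of three of them. The graph $K^{a,b}(X)$ has $3(2a-b)<s$ edges and is independent. Extend it to a base $B$ of $\cl(C)$. Then $|B|=a|V(C)|-b$, so $|B\setminus K^{a,b}(X)|>a|V(C)\setminus X|$.

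Choose a minimal $A\subseteq B\setminus K^{a,b}(X)$ with $|A|>a|V(A)\setminus X|$. Minimality gives $|A|=a|V(A)\setminus X|+1$. We have $X\subseteq V(A)$, since if $A$ missed $x\in X$, then the subset $A\cup K^{a,b}(X-x)$ of $B$ would be dependent. Let $D$ be the union of $s+k$ copies $A_1,\dots,A_{s+k}$ of $A$ which share the vertices of $X$ and are otherwise disjoint.

We claim that a subset of $D$ is independent if and only if it contains at most $s$ of the copies. A union $F$ of $s+1$ copies has $a|V(F)|-b+1$ edges, so it is dependent. Conversely, let $F\subseteq D$ be non-empty and contain at most $s$ copies. It suffices to show that $|F|\leq a|V(F)|-b$. Put $F_i=F\cap A_i$, $w_i=|V(F_i)\setminus X|$ and $j=|V(F)\cap X|$. Then $|F_i|\leq aw_i$ unless $F_i=A_i$. If $j=3$, this gives $|F|\leq a\sum_iw_i+s$, as required. If $j=2$, then $F$ contains no copy and $|F|\leq a\sum_iw_i\leq a|V(F)|-b$. If $j\leq 1$, then each non-empty $F_i$ has $|F_i|\leq aw_i+aj-b$ because $A$ is independent. As $aj-b<0$, summing these inequalities completes the proof of the claim.

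The circuits in $D$ are therefore the unions of $s+1$ copies. Hence $D$ is a $k$-fold circuit with parts $A_1,\dots,A_{s+k}$. Since circuits have minimum degree at least two, each edge of $\cl(D\setminus A_i)$ has both ends in $V(D\setminus A_i)$. Thus $Z(D)\subseteq K^{a,b}(X)$ and $r(Z(D))\leq 3(2a-b)<s=(s+k)-k$.
\end{proof}

Propositions \ref{prop:countyes} and \ref{prop:countno} together prove Theorem \ref{thm:count}.

\begin{example}\label{ex:35}
In $\cM(3,5)$ we can take $A$ to be $K_5$ with the edges of a triangle $X$ removed. Six copies of $A$ glued along $X$ form a double circuit with $15$ vertices, $42$ edges and six parts. Its centre is the triangle on $X$, whose rank is $3<6-2$.
\end{example}

\begin{remark}\label{rem:correction}
In \cite[Corollary 6.4]{JNS} the double circuit property of $\cM(a,b)$ is stated for all $0\leq b<2a$. Example \ref{ex:35} shows that a restriction is needed. The argument there assumes that every $(a,b)$-clique on $j\geq 2$ vertices has rank $aj-b$, and this fails for $j=3$ when $2b>3a$. Makai's theorem includes a density hypothesis and is not affected.
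\end{remark}

\section{Pseudomodularity of the cofactor matroid}\label{sec:cofactor}

Throughout this section, rank and closure refer to $\cC_2^1(K_n)$. We first express modularity in terms of linear dependencies. We then study graphs whose dependencies all come from $5$-cliques, and show that the union of a modular pair of flats is such a graph. This reduces Theorem \ref{thm:cofactor} to the case of a chordal graph.

\subsection{Stresses}

A \emph{stress} is a linear dependency $\omega\in\RR^{K(V)}$ among the rows of the cofactor matrix. We write $V(\omega)$ for the vertex set of its support, and $S(G)$ for the space of stresses supported on $G$. We have $\dim S(G)=|G|-r(G)$ and $S(G)\cap S(H)=S(G\cap H)$. Hence, for flats $A$ and $B$,
\begin{equation}\label{eq:modular}
(A,B)\text{ is modular if and only if } S(A\cup B)=S(A)+S(B).
\end{equation}
Each $5$-clique supports a non-zero stress, which is unique up to scaling. We call it a \emph{clique stress}.

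For $v\in V$, define $\omega^v\in\RR^{V-v}$ by $\omega^v(x)=\omega(vx)$, and put $S_v(G)=\{\omega^v:\omega\in S(G)\}$. For $Y\subseteq V-v$, let $\Lambda_v(Y)$ be the space of vectors in $S_v(K(V))$ which are supported on $Y$. By (C1), a non-zero vector in $\Lambda_v(Y)$ has at least four non-zero entries, so $\dim\Lambda_v(Y)\leq(|Y|-3)_+$. When $|Y|\geq4$, the $5$-cliques in $Y+v$ through $v$ and three fixed vertices of $Y$ give $|Y|-3$ independent vectors. Therefore
\begin{equation}\label{eq:local}
\Lambda_v(Y)=S_v(K(Y+v))\qquad\text{and}\qquad\dim\Lambda_v(Y)=(|Y|-3)_+ .
\end{equation}

\begin{definition}
A graph $G$ is \emph{tame} if, for every $W\subseteq V$, the space $S(G[W])$ is spanned by the clique stresses of $G[W]$.
\end{definition}

The corresponding condition for cycle spaces and triangles characterises chordal graphs; see \cite{ANS} for homological generalisations in the same spirit.

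\begin{lemma}\label{lem:tame}
Flats and chordal graphs are tame.
\end{lemma}

\begin{proof}
Both classes are closed under taking induced subgraphs, so it suffices to consider $W=V$. Let $F$ be a flat, choose $C_1,\dots,C_t$ attaining the minimum in Theorem \ref{thm:CJT}, and put $F'=F\cup C_1\cup\dots\cup C_t$. The clique stresses of $C_1,\dots,C_t$ are linearly independent, so $r(F')\leq|F'|-t=r(F)$. Thus $F'=F$ and these $t$ stresses span $S(F)$.

Given a stress on a chordal graph, \eqref{eq:local} allows us to make it vanish at a simplicial vertex by subtracting clique stresses. We then delete this vertex and use induction.
\end{proof}

\subsection{Covers of tame graphs}

\begin{definition}
A \emph{cover} of a tame graph $G$ is a family $\cT$ of vertex sets such that $G[T]$ is $3$-connected and chordal for each $T\in\cT$, no triangle of $G$ lies in two members of $\cT$, and every $5$-clique of $G$ lies in a member of $\cT$.
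\end{definition}

For example, (C2) shows that the maximal cliques of size at least five in a flat form a cover.

\begin{lemma}\label{lem:cover}
Every tame graph $G$ has a cover $\cT$ such that each clique of size at least four lies in a unique member of $\cT$.
\end{lemma}

\begin{proof}
Let $\cT$ consist of the maximal sets $T$ for which $G[T]$ is $3$-connected and chordal. Each clique of size at least four lies in such a set. We will show that no vertex outside $T\in\cT$ is adjacent to all three vertices of a triangle in $T$. It then follows, by moving along a clique tree, that any $T'\in\cT$ which shares a triangle with $T$ is contained in $T$, and so equals $T$.

Suppose that $v\notin T$ is such a vertex, and put $N=N(v)\cap T$. The graph $G[T+v]$ is $3$-connected, so by maximality it has a hole through $v$. Hence there are non-adjacent $x,y\in N$ and an $x$--$y$ path $P$ in $G[T]$ whose interior avoids $N$. As $N$ also contains a triangle, $|N|\geq 4$.

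Both $G[T]$ and $G[T+v]$ are rigid, so
\[
\dim S_v(G[T+v])=\dim S(G[T+v])-\dim S(G[T])=|N|-3 .
\]
By tameness, this space is spanned by vectors supported on $4$-cliques of $G[N]$. If $G[N]$ had a proper separation $(N_1,N_2)$ with $|N_1\cap N_2|\leq 2$, then \eqref{eq:local} would bound its dimension by $(|N_1|-3)_++(|N_2|-3)_+\leq|N|-4$. So $G[N]$ is $3$-connected.

Choose a minimal $W\subseteq N$ such that $G[W]$ contains two internally disjoint $x$--$y$ paths. By minimality it does not contain three, so Menger's theorem and (C3) give $xy\notin\cl(G[W])$. Put $W_1=W+v$ and $W_2=W\cup V(P)$. Each $G[W_i]$ is chordal and has three internally disjoint $x$--$y$ paths. Hence there are stresses $\omega_i\in S(G[W_i]+xy)$ with $\omega_i(xy)=1$. Every clique of $G[W_1\cup W_2]$ lies in $W_1$ or $W_2$, so tameness gives $\omega_1-\omega_2=\sigma_1-\sigma_2$ with $\sigma_i\in S(G[W_i])$. Now $\omega_1-\sigma_1=\omega_2-\sigma_2$ is a stress on $G[W]+xy$ which is non-zero on $xy$. This contradicts $xy\notin\cl(G[W])$.
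\end{proof}

The members of a cover cannot overlap much around a vertex.

\begin{lemma}\label{lem:sparse}
Let $\cT$ be a cover of a tame graph $G$. Let $T_1,\dots,T_m\in\cT$ be distinct members containing a vertex $v$, where $m\geq 1$, and let $Y_j\subseteq N(v)\cap T_j$. Then
\begin{equation}\label{eq:sparse}
\sum_{j=1}^m|Y_j|-\Big|\bigcup_{j=1}^mY_j\Big|\leq\frac{3(m-1)}2 .
\end{equation}
In particular, if $|Y_j|\geq 3$ for all $j$, then some vertex lies in exactly one $Y_j$.
\end{lemma}

\begin{proof}
Enlarging a set $Y_j$ does not decrease the left hand side, so we may assume that $Y_j=N(v)\cap T_j$. Put $Y=\bigcup_jY_j$, $H_j=G[Y_j+v]$ and $H=\bigcup_jH_j$. Each $H_j$ is rigid by Section \ref{subsec:chordal}. Since no triangle lies in two members, each edge of $G[N(v)]$ lies in at most one member of $\cT$ containing $v$.

We claim that $S(H)=\sum_jS(H_j)$. The stress space of a $6$-clique through $v$ has dimension three, and is spanned by the clique stresses of any three of its $5$-cliques through $v$. So tameness implies that $S(G[N[v]])$ is spanned by clique stresses through $v$. Any $\omega\in S(H)$ is therefore a sum of stresses $\omega_T\in S(G[N[v]\cap T])$ over the members $T$ containing $v$. If $T$ is not one of $T_1,\dots,T_m$, then $\omega_T(e)=\omega(e)=0$ for every edge $e$ of $G[N(v)\cap T]$. Thus $\omega_T$ is supported on a star, and is zero. This proves the claim.

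We have $|H|=|Y|+\sum_j|G[Y_j]|$ and $\dim S(H_j)=|G[Y_j]|-(2|Y_j|-3)$. Hence
\[
|Y|+\sum_j(2|Y_j|-3)\leq r(H)\leq 3|Y|-3,
\]
which gives \eqref{eq:sparse}. If $|Y_j|\geq3$ for all $j$ and no vertex lies in exactly one $Y_j$, then the left hand side of \eqref{eq:sparse} is at least $\frac12\sum_j|Y_j|\geq 3m/2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $\cT$ be a cover of a tame graph $G$. Then $G\cup\bigcup_{T\in\cT}K(T)$ is tame and has $\cT$ as a cover.
\end{lemma}

\begin{proof}
Suppose that $T_0\in\cT$ is not a clique. Choose non-adjacent $x,y\in T_0$ such that $G[T_0]+xy$ is chordal, and put $G'=G+xy$. By induction, it suffices to show that $G'$ is tame with cover $\cT$.

Let $W\ni x,y$ and suppose that $\omega\in S(G'[W])$ has $\omega(xy)\neq0$. Since $G[T_0]$ is rigid, some stress on $G'[T_0]$ agrees with $\omega$ on $xy$. Subtracting it and using the tameness of $G$, we can write $\omega=\sum_{T\in\cT}\omega_T$, where $\omega_{T_0}\in S(G'[T_0])$ is non-zero and $\omega_T\in S(G[T])$ for $T\neq T_0$. If $v\notin W$, then $\sum_T\omega_T^v=0$, so no vertex lies in the support of exactly one $\omega_T^v$. By Lemma \ref{lem:sparse}, all the $\omega_T^v$ vanish. Thus
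\begin{equation}\label{eq:inside}
V(\omega_T)\subseteq T\cap W\qquad\text{for all }T\in\cT .
\end{equation}
Since $G$ and the chordal graph $G'[T_0]$ are tame, $\omega$ is a combination of clique stresses of $G'[W]$. The same holds for stresses which vanish on $xy$, so $G'$ is tame.

As $\omega_{T_0}\neq0$, \eqref{eq:inside} also shows that $G'[T_0\cap W]$ contains a $5$-clique whenever $xy\in\cl(G[W])$. Taking $W$ to be a $5$-clique of $G'$ through $xy$, we see that it lies in $T_0$. If another member $T$ contained both $x$ and $y$, then we could take $W=T$, since $G[T]$ is rigid, and find a triangle of $G$ in $T_0\cap T$. So the new edge lies in no member other than $T_0$, and $\cT$ is a cover of $G'$.
\end{proof}

Clinch, Jackson and Tanigawa \cite{CJT2} use the existence of simplicial vertices in cyclic flats. The next lemma is a counterpart for covers. Its proof is a vertex-by-vertex count of the kind used by Lov\'asz and Yemini \cite{LY}.

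\begin{lemma}\label{lem:five}
Let $T_1,\dots,T_m$ be distinct members of a cover $\cT$ of a tame graph $G$, where $m\geq 1$, and let $Y_j\subseteq T_j$ with $|Y_j|\geq 5$.
\begin{enumerate}
\item[(a)] At least five vertices lie in exactly one of $Y_1,\dots,Y_m$.
\item[(b)] Let $s_j=|Y_j\cap\bigcup_{i\neq j}Y_i|$. Then $\sum_j(5-s_j)_+\geq 5$. In particular, $s_j\leq 4$ for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:complete}, we may assume that all members of $\cT$ are cliques. Put $W=\bigcup_jY_j$ and $\cY=\{T\cap W:T\in\cT,\ |T\cap W|\geq5\}$. For $v\in W$, let $m_v\geq 1$ be the number of sets in $\cY$ which contain $v$, and put $c_v=\lfloor 3(m_v-1)/2\rfloor$. By \eqref{eq:sparse}, the degree of $v$ in $G[W]$ is at least $\sum_{Y\in\cY,\,Y\ni v}(|Y|-1)-c_v$. By tameness,
\[
\dim S(G[W])\leq\sum_{Y\in\cY}\left(\binom{|Y|}2-(3|Y|-6)\right).
\]
Since $3|Y|-6\geq 9|Y|/5$ for $Y\in\cY$, we obtain
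\[
3|W|-6\geq r(G[W])\geq\sum_{Y\in\cY}(3|Y|-6)-\frac12\sum_{v\in W}c_v\geq\sum_{v\in W}\left(\frac{9m_v}5-\frac{c_v}2\right).
\]
The last summand is $9/5$ when $m_v=1$, is $31/10$ when $m_v=2$, and is at least $(21m_v+15)/20>3$ when $m_v\geq3$. Hence at least $6/(3-9/5)=5$ vertices have $m_v=1$. Each of them lies in exactly one $Y_j$.

(b) From each $Y_j$ delete vertices which lie in no other $Y_i$, until it has size $\max\{5,s_j\}$. Now apply (a).
\end{proof}

We use this lemma to recognise the stresses of a flat from their behaviour at individual vertices.

\begin{lemma}\label{lem:recognise}
Let $F$ be a flat.
\begin{enumerate}
\item[(a)] If $X\subseteq V$ and $|X|\geq 5$, then at least five vertices $u\in X$ satisfy $S_u(F)\cap\Lambda_u(X-u)=S_u(F[X])$.
\item[(b)] If $\omega$ is a stress and $\omega^u\in S_u(F)$ for all but at most four vertices $u$, then $\omega\in S(F)$.
\end{enumerate}
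\end{lemma}

\begin{proof}
(a) Call $u\in X$ \emph{exceptional} if the equality fails. We may assume that an exceptional vertex exists. Let $\cT$ be the set of maximal cliques of $F$ of size at least five. For each exceptional $u$, choose $\lambda_u\in S_u(F)\setminus S_u(F[X])$ supported on $X$. By tameness, $\lambda_u=\sum_{T\ni u}\lambda_{u,T}$ with $\lambda_{u,T}\in\Lambda_u(T-u)$. For $T\in\cT$, let $Y_T$ be the union of the sets $\supp(\lambda_{u,T})+u$ over the exceptional $u\in T$ with $\lambda_{u,T}\neq0$. Each non-empty $Y_T$ has at least five vertices.

If $\lambda_{u,T}(v)\neq0$ for some $v\notin X$, then $\lambda_{u,T'}(v)\neq0$ for some $T'\neq T$, so both $u$ and $v$ lie in $Y_T\cap Y_{T'}$. For each exceptional $u$ there are such $T$ and $v$, since otherwise \eqref{eq:local} would give $\lambda_u\in S_u(F[X])$. Consequently, a vertex which lies in exactly one $Y_T$ belongs to $X$ and is not exceptional. Lemma \ref{lem:five}(a) provides five such vertices.

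(b) We use induction on $|V(\omega)|$. If $\omega\neq0$, then $X=V(\omega)$ has at least five vertices. By (a), there are $u\in X$ and $\sigma\in S(F[X])$ with $\sigma^u=\omega^u$. The stress $\omega-\sigma$ satisfies the hypothesis and $V(\omega-\sigma)\subseteq X-u$, so $\omega-\sigma\in S(F)$.
\end{proof}

\subsection{Modular pairs}

We say that a vertex $u$ is \emph{good} for a pair of flats $(A,B)$ if $S_u(A)\cap S_u(B)=S_u(A\cap B)$, and \emph{bad} otherwise. We write $A-u$ for $A[V-u]$.

\begin{lemma}\label{lem:good}
Let $A,B$ be flats and $u\in V$.
\begin{enumerate}
\item[(a)] If $(A-u,B-u)$ is modular, then $u$ is good.
\item[(b)] If $(A,B)$ is modular and $u$ is good, then $(A-u,B-u)$ is modular.
\item[(c)] If $A$ has a $5$-clique, then at least five vertices of $V(A)$ are good.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\alpha\in S(A)$ and $\beta\in S(B)$ satisfy $\alpha^u=\beta^u$. By \eqref{eq:modular}, $\alpha-\beta=\alpha'-\beta'$ with $\alpha'\in S(A-u)$ and $\beta'\in S(B-u)$. Then $\alpha-\alpha'=\beta-\beta'$ lies in $S(A\cap B)$ and agrees with $\alpha$ at $u$.

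(b) Write a stress on $(A\cup B)-u$ as $\alpha-\beta$ with $\alpha\in S(A)$ and $\beta\in S(B)$. Then $\alpha^u=\beta^u=\sigma^u$ for some $\sigma\in S(A\cap B)$, and we have $\alpha-\sigma\in S(A-u)$ and $\beta-\sigma\in S(B-u)$.

(c) Let $Y_1,\dots,Y_m$ be the maximal cliques of $A$ of size at least five, and define $s_j$ as in Lemma \ref{lem:five}. By Lemma \ref{lem:recognise}(a), at least $(5-s_j)_+$ vertices $u\in Y_j$ lie in no other $Y_i$ and satisfy
\[
S_u(B)\cap\Lambda_u(Y_j-u)=S_u(B[Y_j])\subseteq S_u(A\cap B).
\]
Such a vertex has $S_u(A)=\Lambda_u(Y_j-u)$ by tameness, so it is good. Now apply Lemma \ref{lem:five}(b).
\end{proof}

The following proposition is the main step in the proof of Theorem \ref{thm:cofactor}.

\begin{proposition}\label{prop:hereditary}
Let $(A,B)$ be a modular pair of flats. Then $(A[W],B[W])$ is modular for all $W\subseteq V$. Moreover $A\cup B$ is tame, and each of its cliques of size at least five is a clique of $A$ or of $B$.
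\end{proposition}

\begin{proof}
The first assertion implies the others. Tameness follows from \eqref{eq:modular} and Lemma \ref{lem:tame}. Applying \eqref{eq:modular} on a $5$-clique of $A\cup B$ shows that it is a clique of $A$ or of $B$. The same then holds for larger cliques, because any two of their edges lie in a common $5$-clique.

We prove the first assertion by induction on $|V(A\cup B)|$. By Lemma \ref{lem:good}(b) and induction, it suffices to show that every vertex is good. Suppose that $u$ is bad. Then $S(A)\neq0$, so Lemma \ref{lem:good}(c) gives a set $\Gamma\subseteq V(A)$ of five good vertices. For each $w\in\Gamma$, the pair $(A-w,B-w)$ is modular, and by induction it satisfies all the conclusions of the proposition.

Choose a minimal set $U\ni u$ such that $u$ is bad for $(A[U],B[U])$, and put $G=(A\cup B)[U]$. By Lemma \ref{lem:good}(a), the pair $(A[U-u],B[U-u])$ is not modular. Hence $\Gamma\subseteq U-u$. Each $5$-clique of $G$ through $u$ misses a vertex of $\Gamma$, so it is a clique of $A$ or of $B$. Any two edges and $u$ span at most five vertices, and therefore
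\begin{equation}\label{eq:mono}
\text{every clique of $G$ of size at least five through $u$ is a clique of $A$ or of $B$.}
\end{equation}

Let $\cQ$ be the set of $5$-cliques of $G$ through $u$. Since $u$ is bad and flats are tame, there is a vector
\[
\lambda=\sum_{Q\in\cQ}\alpha_Q=\sum_{Q\in\cQ}\beta_Q\notin S_u((A\cap B)[U]),
\]
where $\alpha_Q,\beta_Q\in\Lambda_u(Q-u)$, $\alpha_Q=0$ unless $Q$ is a clique of $A$, and $\beta_Q=0$ unless $Q$ is a clique of $B$. For $\cQ'\subseteq\cQ$, put $\mu(\cQ')=\sum_{Q\in\cQ'}(\alpha_Q-\beta_Q)$. The minimality of $U$ has the following consequence.
\begin{enumerate}
\item[$(*)$] If $\cQ$ is partitioned into classes on each of which $\mu$ vanishes, then the cliques in one of the classes have union $U$.
\end{enumerate}
Indeed, for some class the sum of the $\alpha_Q$ lies outside $S_u((A\cap B)[U])$, and $u$ remains bad when we restrict $A$ and $B$ to the union of that class. Applying $(*)$ to the partition with one class shows that $u$ is adjacent to every other vertex of $U$. Put $L=G-u$, a graph on $U-u$.

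\begin{claim}\label{clm:conn}
$L$ is $4$-connected.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:conn}]
The graph $L$ has at least five vertices. Suppose that it has a proper separation $(N_1,N_2)$ with $|N_1\cap N_2|\leq 3$. Partition $\cQ$ into $\cQ_1,\cQ_2$ so that the cliques in $\cQ_i$ lie in $N_i+u$. Then $\mu(\cQ_1)=-\mu(\cQ_2)\in\Lambda_u(N_1\cap N_2)=0$, contradicting $(*)$.
\end{proof}

\begin{claim}\label{clm:chordal}
$L-w$ is chordal for every $w\in\Gamma$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:chordal}]
The graph $G-w$ is tame. Let $\cT$ be the cover given by Lemma \ref{lem:cover}. The sets $\cQ_T=\{Q\in\cQ:Q-w\subseteq T\}$, for $u\in T\in\cT$, partition $\cQ$. If $\mu(\cQ_T)\neq0$, then $Y_T=\supp(\mu(\cQ_T))-w$ is a subset of $T-u$ of size at least three. Since $\sum_T\mu(\cQ_T)=0$, no vertex lies in exactly one $Y_T$. By Lemma \ref{lem:sparse}, every $\mu(\cQ_T)$ vanishes. Now $(*)$ gives $T=U-w$ for some $T\in\cT$, so $G-w$ is chordal.
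\end{proof}

\begin{claim}\label{clm:hole}
$L$ is not chordal.
\end{claim}

\begin{proof}[Proof of Claim \ref{clm:hole}]
Suppose that $L$ has a simplicial vertex $x$, and let $X$ be the closed neighbourhood of $x$ in $G$. By Claim \ref{clm:conn}, \eqref{eq:mono} and symmetry, we may assume that $X$ is a clique of $A$. Let $\cQ_x$ consist of the cliques in $\cQ$ through $x$. They all lie in $X$, so $\sigma=\sum_{Q\in\cQ_x}\beta_Q$ belongs to $S_u((A\cap B)[U])$. We have
\[
\lambda-\sigma=\sum_{Q\notin\cQ_x}\beta_Q=\sum_{Q\notin\cQ_x}\alpha_Q+\mu(\cQ_x).
\]
Thus $\mu(\cQ_x)$ vanishes at $x$, and lies in $\Lambda_u(X-u-x)\subseteq S_u(A[U-x])$. The vector $\lambda-\sigma$ now shows that $u$ is bad for $(A[U-x],B[U-x])$, contrary to the choice of $U$.
\end{proof}

By Claims \ref{clm:chordal} and \ref{clm:hole}, $L$ has a hole $H$, and every hole of $L$ contains $\Gamma$. As $|\Gamma|=5$, we can choose non-adjacent $w,w'\in\Gamma$. Let $p,q$ be the neighbours of $w$ on $H$. The set $(N_L(w)\setminus\{p,q\})+w'$ separates $p$ from $q$ in $L-w$, since a shortest path avoiding it would form a hole with $w$ which misses $w'$. Choose a minimal $p$--$q$ separator $R$ of $L-w$ inside this set. The path $H-w$ shows that $w'\in R$.

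Since $L-w$ is $3$-connected and chordal, $R$ is a clique of size at least three, and there are non-adjacent vertices $x,y$ of $L-w$ which are both adjacent to all of $R$. Choose distinct $z,z'\in R-w'$. Then $\{w,z,z'\}$ is a triangle in the $3$-connected chordal graph $L-w'$, so it lies in a $4$-clique $R'$ of $L$. The three cliques
\[
R+x+u,\qquad R+y+u,\qquad R'+u
\]
of $G$ have size at least five and all contain $\{u,z,z'\}$. By \eqref{eq:mono}, two of them are cliques of the same flat, so their union is a clique by (C2). This is impossible, because $xy\notin G$ and $ww'\notin G$.
\end{proof}

\subsection{Intersections of modular pairs}

\begin{proposition}\label{prop:distributive}
Let $(A,C)$ and $(B,C)$ be modular pairs of flats. Then
\[
S(B)\cap\big(S(A)+S(C)\big)=S(A\cap B)+S(B\cap C).
\]
\end{proposition}

\begin{proof}
Denote the right hand side by $S_0$. It is clearly contained in the left hand side. Suppose that $\alpha=\beta+\gamma$, where $\alpha\in S(A)$, $\beta\in S(B)\setminus S_0$ and $\gamma\in S(C)$, and choose these stresses so that $U=V(\beta)\cup V(\gamma)$ is minimal. Then $|U|\geq5$. The graph $G=(B\cup C)[U]$ is tame by Proposition \ref{prop:hereditary}. Fix expressions for $\beta$ and $\gamma$ as sums of clique stresses of $B[U]$ and $C[U]$, respectively.

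We first show that $G$ is chordal. Let $\cT$ be a cover of $G$. By grouping the clique stresses, write $\beta=\sum_T\beta_T$ and $\gamma=\sum_T\gamma_T$ with $\beta_T\in S(B[T])$ and $\gamma_T\in S(C[T])$. Put $\alpha_T=\beta_T+\gamma_T$ and $\cT'=\{T\in\cT:\alpha_T\notin S(A)\}$. Then $\alpha'=\sum_{T\in\cT'}\alpha_T$ lies in $S(A)$. Suppose that $\cT'\neq\emptyset$. Lemma \ref{lem:five}(b), applied to the sets $V(\alpha_T)$ for $T\in\cT'$, gives a $T\in\cT'$ such that $\alpha_T^u=(\alpha')^u$ for all but at most four $u\in V(\alpha_T)$. Lemma \ref{lem:recognise}(b) then gives $\alpha_T\in S(A)$, a contradiction. So every $\alpha_T$ lies in $S(A)$. Some $\beta_T$ lies outside $S_0$, and the minimality of $U$ forces $T=U$. Hence $G$ is chordal.

We next show that $G$ is $4$-connected. Suppose that $(U_1,U_2)$ is a proper separation of $G$ with $|U_1\cap U_2|\leq3$. Write $\beta=\beta_1+\beta_2$ and $\gamma=\gamma_1+\gamma_2$ with $\beta_i\in S(B[U_i])$ and $\gamma_i\in S(C[U_i])$. At each vertex outside $U_1\cap U_2$, the stress $\beta_i+\gamma_i$ either vanishes or agrees with $\alpha$. So it lies in $S(A)$ by Lemma \ref{lem:recognise}(b). One of $\beta_1,\beta_2$ lies outside $S_0$, contradicting the minimality of $U$.

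It follows that every maximal clique of $G$ has size at least five, and so is a clique of $B$ or of $C$ by Proposition \ref{prop:hereditary}. Let $e\in B[U]\setminus C$. The maximal cliques of $G$ which contain both ends of $e$ are all cliques of $B$. They form a subtree of a clique tree, so by (C2) their union is a clique of $B$. Hence $e$ lies in only one maximal clique of $B[U]$.

Finally, write $\beta=\sum_Y\beta_Y$, where $Y$ ranges over the maximal cliques of $B[U]$ and $\beta_Y\in S(K(Y))$. If $e\in K(Y)\setminus(A\cup C)$, then the previous paragraph gives $\beta_Y(e)=\beta(e)=\alpha(e)-\gamma(e)=0$. So $\beta_Y$ is supported on $(A\cup C)[Y]$. Applying Proposition \ref{prop:hereditary} to $(A,C)$, we obtain
\[
\beta_Y\in S(A[Y])+S(C[Y])\subseteq S_0 .
\]
Thus $\beta\in S_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cofactor}]
Let $\omega\in S((A\cap B)\cup C)$. By \eqref{eq:modular}, $\omega$ lies in $S(A)+S(C)$, and also $\omega=\beta+\gamma$ with $\beta\in S(B)$ and $\gamma\in S(C)$. Proposition \ref{prop:distributive} gives $\beta\in S(A\cap B)+S(B\cap C)$. Hence $\omega\in S(A\cap B)+S(C)$, and $(A\cap B,C)$ is modular.

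Now let $X,Y,Z$ be flats satisfying \eqref{eq:pseudo}, and put $A=X\vee Z$, $B=Y\vee Z$ and $C=X\vee Y$. Then $r(A)+r(C)=r(A\vee C)+r(X)$ and $X\subseteq A\cap C$. By submodularity, $(A,C)$ is modular and $A\cap C=X$. Similarly $(B,C)$ is modular and $B\cap C=Y$. Hence $(A\cap B,C)$ is modular. Its meet is $X\cap Y$, and its join is $X\vee Y\vee Z$ because $Z\subseteq A\cap B$. Therefore
\[
r(A\cap B)-r(X\cap Y)=r(X\vee Y\vee Z)-r(X\vee Y)=t,
\]
and $\cC_2^1(K_n)$ is pseudomodular. Pseudomodular matroids have the double circuit property \cite{HK}, so the last assertion follows from Theorem \ref{thm:main}, or alternatively from \cite[Theorem 5.4]{JNS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigidity}]
As above, pseudomodularity implies the $k$-fold circuit property. By \cite{HJNS}, this property fails in $\cR_d$ when $d\geq4$. It remains to show that $\cR_d$ is pseudomodular when $d\leq 3$. For $d=3$, this follows from Theorem \ref{thm:cofactor} and the equality $\cR_3(K_n)=\cC_2^1(K_n)$ given by \cite{CJT1,Graver}. By Whiteley's coning theorem \cite{Wcone}, $\cR_{d-1}(K_n)$ is obtained from $\cR_d(K_{n+1})$ by contracting the edges at one vertex. Its lattice of flats is thus an interval in that of $\cR_d(K_{n+1})$, and pseudomodularity passes to intervals.
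\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\noindent 1. The proof of Theorem \ref{thm:main} uses induction on the rank and not on the size of the ground set. It therefore applies to infinite matroids of finite rank. In particular, the $k$-fold circuit property for the full linear, algebraic and transversal matroids follows directly from the results of \cite{DL}.

\medskip

\noindent 2. By \cite{DL}, Theorem \ref{thm:cofactor} implies that Lov\'asz's min-max formula for matroid matching holds in $\cC_2^1(K_n)$, with the minimum taken over flats of this matroid. Given \cite{Graver}, the same is true in $\cR_3(K_n)$. The formula fails in $\cR_d$ for $d\geq4$ by \cite{HJNS}.

\medskip

\noindent 3. Proposition \ref{prop:hereditary} says that a modular pair remains modular when both flats are intersected with a complete graph. The complete graph cannot be replaced by an arbitrary flat. Let $T_1,T_2$ be disjoint triples, let $u,v$ be two further vertices, and put
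\[
A=K((T_1\cup T_2)+u),\qquad B=K((T_1\cup T_2)+v),\qquad F=K(T_1+u+v)\cup K(T_2+u+v).
\]
Then $(A,B)$ is modular. However, $A\cap F$ and $B\cap F$ each have rank $12$, while their union and intersection have ranks $17$ and $6$.

\medskip

\noindent 4. Theorem \ref{thm:count} shows that $\cM(a,b)$ is not pseudomodular when $2b>3a$. Our proof for $2b\leq3a$ does not pass through pseudomodularity, and we have not determined whether $\cM(a,b)$ is pseudomodular throughout that range.

\end{document}
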